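\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}_{N,\beta}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\lemp}{\mathrm{lemp}_{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cube}{\square_{R}}
\newcommand{\ccube}{\overline{\square}_{R}}

\title{A short proof of the Large Deviations Principles for Coulomb gases at intermediate temperature}
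\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Padilla-Garza's theorem on large deviations of the local empirical measure of a Coulomb gas in dimension $d\geq3$. One argument covers the subcritical, critical and supercritical temperature scalings. The upper bound comes from a single exponential moment, and the lower bound from sampling all the particles independently. The same argument doubles the range of the scaling exponent, and at the critical scaling it gives a full LDP whose rate function does not depend on the number of particles.
\end{abstract}

\section{Introduction}

Let $d\geq3$ and let $g(x)=|x|^{2-d}$, so that $-\Delta g=c_d\delta_0$ with $c_d>0$. The Coulomb gas with potential $V$ and inverse temperature $\beta$ is the random configuration $X_N=(x_1,\dots,x_N)\in(\R^d)^N$ with law
\begin{equation}
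d\PP=\frac{1}{Z_{N,\beta}}e^{-\beta\mathcal H_N}\,dX_N,\qquad
\mathcal H_N=\frac12\sum_{i\neq j}g(x_i-x_j)+N\sum_{i=1}^N V(x_i).
\end{equation}

At the macroscopic scale, Large Deviations Principles (LDPs) for such systems go back to the work of Ben Arous and Guionnet on log gases \cite{BG}. General kernels and dimensions are treated in \cite{CGZ}. The results of \cite{Berman,DLR,GZ} include the regime $\beta\sim1/N$, in which the rate function contains an entropy as well as an energy. At the microscopic scale $N^{-1/d}$, Lebl\'e and Serfaty \cite{LS} proved an LDP for the empirical field, and Armstrong and Serfaty \cite{ASlocal} proved local laws over a wide range of temperatures.

Padilla-Garza \cite{PG} studied a window of intermediate size $N^{-\lambda}$ at inverse temperature $\beta=N^{-\gamma}$. He showed that the cost of a rare event in the window is an energy if $\gamma<1-2\lambda$, an entropy if $\gamma>1-2\lambda$, and a combination of both if $\gamma=1-2\lambda$. Later work at intermediate temperature includes Poisson statistics in the plane \cite{PPT} and a similar transition for the Gaussian fluctuations of $\beta$-ensembles \cite{DLP}. We know of no other proof of the theorem of \cite{PG}.

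The proof in \cite{PG} separates the particles in the window from the others. It minimizes the energy over discrete exterior configurations, estimates the exterior partition function given the interior configuration, and constructs families of well-separated interior configurations with controlled energy and volume. The lower bound is proved separately in each regime, and the critical upper bound needs a further argument.

The purpose of this paper is to show that none of these steps is needed. We work with the whole dilated gas. Its free energy is a supremum of affine functions, and each of them has an exponential moment that is bounded by an explicit product integral. This gives the upper bound. For the lower bound we sample all $N$ particles independently from a modified density. Only the expected energy of the sample enters, so the particles need not be separated. The three regimes differ only in the values of two coefficients.

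The tools have well-known sources. The splitting around the thermal equilibrium measure is from \cite{ASlocal}. The smearing of charges goes back to Onsager \cite{Onsager}, see also \cite{RS,CHM}. Both are used in \cite{PG}. The lower bound on the next order partition function is in \cite{PGconc}. Product trial measures are the basis of the macroscopic lower bounds in \cite{Berman,DLR,GZ}, and \cite{PG} uses them for the exterior particles. Bounding the probability of a convex set through a conditional mean is an idea of Csisz\'ar \cite{Csiszar}. Our contribution is to make these tools work directly at the mesoscopic scale. Beyond textbook facts, we quote only the existence and basic properties of the two equilibrium measures, stated in Definition \ref{def:eq}.

\section{Main definitions and statement of main results}

We follow the notation of \cite{PG}. We identify a measure with its density when it has one, and we write $|\nu|$ for the mass of a positive measure $\nu$.

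\begin{definition}
Fix $R>0$ and let $\cube=(-R/2,R/2)^d$. The \emph{local empirical measure} is
\begin{equation}
\lemp=\frac{1}{N^{1-\lambda d}}\sum_{i=1}^N\delta_{N^\lambda x_i}\Big|_{\cube}.
\end{equation}
It belongs to the space $\X$ of finite positive measures on $\ccube$, which carries the topology of weak convergence. The bounded Lipschitz norm metrizes this topology, and $B(\nu,\epsilon)$ denotes a closed ball of $\X$ for that norm. We write $\Y$ for the positive Radon measures on the closed set $\R^d\setminus\cube$.
\end{definition}

Next come the energy and the entropy, each written as a supremum of affine functions.

\begin{definition}
Let $\G(\mu,\nu)=\iint g(x-y)\,d\mu(x)\,d\nu(y)$. The \emph{energy} $\En(\eta)$ of a signed Radon measure $\eta$ on $\R^d$ is given by
\begin{equation}\label{eq:dualE}
\frac12\En(\eta)=\sup_{\varphi\in C_c^\infty(\R^d)}\left(\int\varphi\,d\eta-\frac1{2c_d}\int|\nabla\varphi|^2\right).
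\end{equation}
Thus $\sqrt{\En}$ is a constant multiple of the norm dual to $\|\nabla\varphi\|_{L^2}$. It is classical (see \cite{Landkof}) that $\En(\eta)=\G(\eta,\eta)$ when the double integral converges absolutely. The same holds, with the value $\infty$ allowed, when $\eta$ is a finite positive measure minus a bounded integrable density.
\end{definition}

\begin{definition}
For positive Radon measures $\sigma=w\,m$ and $m$, let
\begin{equation}
\Nn[\sigma|m]=\int(w\log w-w+1)\,dm.
\end{equation}
If the measures are finite, let $\ent[\sigma|m]=\int w\log w\,dm$, so that $\Nn[\sigma|m]=\ent[\sigma|m]+|m|-|\sigma|$. Both quantities are $\infty$ if $\sigma\not\ll m$. The Legendre transform of $e^t-1$ is $w\log w-w+1$, which gives the standard formula
\begin{equation}\label{eq:dualN}
\Nn[\sigma|m]=\sup_{\psi\in C_c^\infty(\R^d)}\left(\int\psi\,d\sigma-\int(e^\psi-1)\,dm\right).
\end{equation}
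\end{definition}

\begin{definition}\label{def:eq}
Suppose that $V\in C^2(\R^d)$, that $V\to\infty$ at infinity, and that $\int e^{-tV}<\infty$ for all $t>0$. The \emph{equilibrium measure} $\mu_V$ and the \emph{thermal equilibrium measure} $\mu_\beta$ are the unique minimizers, among probability measures, of
\begin{equation}
\mathcal I_V(\mu)=\frac12\En(\mu)+\int V\,d\mu\qquad\text{and}\qquad
\En_\beta(\mu)=\mathcal I_V(\mu)+\frac1{N\beta}\int\mu\log\mu .
\end{equation}
By Frostman's theorem \cite[Chapter 2]{Serfaty}, $\mu_V$ exists, its support $\Sigma$ is compact, and with $c_V=\mathcal I_V(\mu_V)+\frac12\En(\mu_V)$,
\begin{equation}\label{eq:ELV}
g*\mu_V+V\geq c_V\ \text{ a.e. in }\R^d,\qquad g*\mu_V+V=c_V\ \text{ a.e. in }\Sigma .
\end{equation}
By \cite[Lemmas 2.1 and 2.2]{ASthermal}, $\mu_\beta$ exists, it is positive, bounded and continuous, and for some constant $c_\beta$,
\begin{equation}\label{eq:ELbeta}
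g*\mu_\beta+V+\frac1{N\beta}\log\mu_\beta=c_\beta .
\end{equation}
We call $V$ \emph{admissible} if, in addition, $0\in\operatorname{int}\Sigma$ and $\Delta V(0)>0$. By \eqref{eq:ELV}, we then have $\mu_V=\Delta V/c_d$ near $0$, and we set
\begin{equation}
\alpha=\mu_V(0)>0,\qquad m_N(x)=\mu_\beta(N^{-\lambda}x).
\end{equation}
The density $m_N$ has mass $N^{\lambda d}$. It is denoted by $\mu_\beta^{N^\lambda}$ in \cite{PG}.
\end{definition}

\begin{definition}
For $\nu\in\X$, let
\begin{align}
\Phi^\alpha_{\cube}(\nu)&=\inf_{\rho\in\Y,\ \rho\ll dx}\En(\nu+\rho-\alpha),\\
\mathcal T(\nu)&=\inf_{\rho\in\Y}\left(\tfrac12\En(\nu+\rho-\alpha)+\Nn[\nu+\rho|\alpha]\right),\\
\mathcal T^N_\lambda(\nu)&=\inf_{\substack{\rho\in\Y\\ |\nu|+|\rho|=N^{\lambda d}}}\left(\tfrac12\En(\nu+\rho-m_N)+\ent[\rho|m_N]\right)+\ent[\nu|\alpha\one_{\cube}].
\end{align}
\end{definition}

\begin{definition}
We say that $\lemp$ satisfies an \emph{LDP} at speed $s=s_N\to\infty$ with rate function $I:\X\to[0,\infty]$ if the sublevel sets of $I$ are compact and, for all closed $F\subset\X$ and open $G\subset\X$,
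\begin{align}
\limsup_{N\to\infty}\frac1s\log\PP(\lemp\in F)&\leq-\inf_FI,\label{eq:UB}\\
\liminf_{N\to\infty}\frac1s\log\PP(\lemp\in G)&\geq-\inf_GI.\label{eq:LB}
\end{align}
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\geq3$ and let $V$ be admissible. Let $\beta=N^{-\gamma}$ with $\gamma<1$, let $0<\lambda<\frac{2}{d(d+2)}$, and put $\gamma^*=1-2\lambda$.
\begin{itemize}
\item If $\gamma<\gamma^*$, then $\lemp$ satisfies an LDP at speed $\beta N^{2-(d+2)\lambda}$ with rate function $\frac12\Phi^\alpha_{\cube}$.
\item If $\gamma>\gamma^*$, then $\lemp$ satisfies an LDP at speed $N^{1-\lambda d}$ with rate function $\Nn[\,\cdot\,|\alpha\one_{\cube}]$.
\item If $\gamma=\gamma^*$, then the two speeds coincide, and $\lemp$ satisfies an LDP at this speed with rate function $\mathcal T$. For every $\nu\in\X\cap L^\infty$ we have $\mathcal T^N_\lambda(\nu)\to\mathcal T(\nu)<\infty$ and
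\begin{equation}\label{eq:critical}
\lim_{\epsilon\to0}\limsup_{N\to\infty}\left|\frac{\log\PP(\lemp\in B(\nu,\epsilon))}{\beta N^{2-(d+2)\lambda}}+\mathcal T^N_\lambda(\nu)\right|=0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{PG}, which assumes more about $V$, requires $\gamma>\frac{d-2}d$ and $\lambda<\frac1{d(d+2)}$, and in the critical case asserts only \eqref{eq:critical}. The wider range of $\lambda$ needs no new estimate: the smearing error is the same as in \cite{PG}, but it only has to be small compared with the larger of the two speeds. We do not treat $\lambda\geq\frac2{d(d+2)}$.
\end{remark}

\begin{remark}
The measures in \cite{PG} are written as measures on $\cube$, and sequences of bounded mass are treated there as precompact. This is why we use the closed cube. If $\gamma\geq\gamma^*$, the rate function is infinite on measures that charge $\partial\cube$, so the LDP also holds on the open cube \cite[Lemma 4.1.5]{DZ}. If $\gamma<\gamma^*$, the closure is necessary. Indeed, the uniform probability measures on $\cube\setminus\square_{R-1/k}$ have bounded energy and escape to the boundary, so on the open cube $\Phi^\alpha_{\cube}$ has noncompact sublevel sets.
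\end{remark}

\section{Additional definitions}

The following notation lets us treat the three regimes together. From now on the hypotheses of Theorem \ref{thm:main} are in force, $N$ is large, and constants $C$ do not depend on $N$.

\begin{definition}
Let
\begin{equation}
L=N^\lambda,\qquad n=NL^{-d},\qquad a=\beta N^2L^{-d-2},\qquad s=\max(a,n).
\end{equation}
Then $n\to\infty$ and $a/n=N^{\gamma^*-\gamma}$. Hence $(a/s,n/s)$ converges to a limit $(p,q)$, which is $(1,0)$ if $\gamma<\gamma^*$, $(0,1)$ if $\gamma>\gamma^*$, and $(1,1)$ if $\gamma=\gamma^*$. With the convention $0\cdot\infty=0$, define
\begin{align}
J_N(\sigma)&=\frac a{2s}\En(\sigma-m_N)+\frac ns\Nn[\sigma|m_N],\\
J(\sigma)&=\frac p2\En(\sigma-\alpha)+q\,\Nn[\sigma|\alpha],\qquad I(\nu)=\inf_{\rho\in\Y}J(\nu+\rho).
\end{align}
For $\varphi,\psi\in C_c^\infty(\R^d)$, let
\begin{equation}
\begin{split}
\ell_N^{\varphi,\psi}(\sigma)={}&\frac as\left(\int\varphi\,d(\sigma-m_N)-\frac1{2c_d}\int|\nabla\varphi|^2\right)\\
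&+\frac ns\left(\int\psi\,d\sigma-\int(e^\psi-1)\,dm_N\right).
\end{split}
\end{equation}
Define $\ell^{\varphi,\psi}$ in the same way, with $p,q,\alpha$ in place of $a/s,n/s,m_N$. By \eqref{eq:dualE} and \eqref{eq:dualN}, we have $J_N=\sup_{\varphi,\psi}\ell_N^{\varphi,\psi}$ and $J=\sup_{\varphi,\psi}\ell^{\varphi,\psi}$.
\end{definition}

We will prove that $\lemp$ satisfies an LDP at speed $s$ with rate function $I$.

\begin{definition}
The whole dilated gas is the measure $\xi_N=\frac1n\sum_{i=1}^N\delta_{Lx_i}$. It has mass $L^d$, and its restriction to $\cube$ is $\lemp$. The energy of $\xi_N-m_N$ without self-interactions is
\begin{equation}
W_N=\frac1{n^2}\sum_{i\neq j}g(Lx_i-Lx_j)-2\G(\xi_N,m_N)+\En(m_N).
\end{equation}
For a density $\sigma$ of mass $L^d$, let $\QQ_\sigma$ be the law of $X_N$ under which the points $Lx_i$ are independent with law $L^{-d}\sigma$.
\end{definition}

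\begin{remark}[Notation]
Let $\omega_r$ be the uniform probability measure on the sphere $\{|x|=r\}$. Newton's theorem says that $g*\omega_r=\min(g,r^{2-d})$. In particular $\En(\omega_r)=r^{2-d}$, and for bounded integrable $f$,
\begin{equation}\label{eq:newton}
|g*f-g*f*\omega_r|\leq\|f\|_{L^\infty}\int_{|x|<r}g\leq C\|f\|_{L^\infty}r^2 .
\end{equation}
\end{remark}

\section{Preliminary results}

The first lemma says that the dilated background becomes flat. Under extra assumptions on $V$ and $\partial\Sigma$, it follows from \cite[Theorem 1]{ASthermal}, which is the reference used in \cite{PG}. To avoid those assumptions, we prove it in Appendix A.

\begin{lemma}\label{lem:flat}
We have $\|\mu_\beta\|_{L^\infty}\leq C$ and $\En(\mu_\beta)\leq C$, and $m_N\to\alpha$ locally uniformly.
\end{lemma}

The next lemma is the usual smearing estimate, tested against a smooth function. It is the source of the restriction $\lambda<\frac2{d(d+2)}$.

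\begin{lemma}\label{lem:smear}
For each $\varphi\in C_c^\infty(\R^d)$, uniformly in $X_N$,
\begin{equation}
\frac12W_N\geq\int\varphi\,d(\xi_N-m_N)-\frac1{2c_d}\int|\nabla\varphi|^2-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Take $r=n^{-1/d}$ and replace $\xi_N$ by $\xi_N*\omega_r$. Interactions between distinct particles do not increase, since $g*\omega_r\leq g$. The self-interactions add up to $Nn^{-2}r^{2-d}=L^dr^2$. By \eqref{eq:newton} and Lemma \ref{lem:flat}, the interaction with $m_N$ changes by at most $CL^dr^2$. Therefore
\begin{equation}
\En(\xi_N*\omega_r-m_N)\leq W_N+CL^dr^2 .
\end{equation}
Bound the left side from below by using $\varphi$ in \eqref{eq:dualE}. Taylor's formula gives $|\varphi*\omega_r-\varphi|\leq C_\varphi r^2$, so $\int\varphi\,d(\xi_N*\omega_r)$ and $\int\varphi\,d\xi_N$ differ by at most $C_\varphi L^dr^2$. Finally, $L^dr^2=N^{(d+2)\lambda-2/d}\to0$.
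\end{proof}

We now compare the gas with independent particles. Eliminating $V$ from $\mathcal H_N$ by means of \eqref{eq:ELbeta} and dilating by $L$, we find that $\beta\mathcal H_N=\frac a2W_N-\sum_i\log\mu_\beta(x_i)$ up to an additive constant. This is the splitting formula of \cite{ASlocal}: for a normalizing constant $K_N$,
\begin{equation}\label{eq:split}
d\PP=\frac1{K_N}e^{-\frac a2W_N}\,d\QQ_{m_N}.
\end{equation}

\begin{lemma}\label{lem:product}
For every bounded density $\sigma$ of mass $L^d$,
\begin{equation}\label{eq:product}
\ent[\QQ_\sigma|\PP]\leq sJ_N(\sigma)+\log K_N .
\end{equation}
Moreover, $0\leq\log K_N\leq o(s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the left side equals $\ent[\QQ_\sigma|\QQ_{m_N}]+\frac a2\EE_{\QQ_\sigma}W_N+\log K_N$. Independence and $|\sigma|=|m_N|$ give
\begin{equation}
\ent[\QQ_\sigma|\QQ_{m_N}]=n\,\Nn[\sigma|m_N],\qquad
\EE_{\QQ_\sigma}W_N=\En(\sigma-m_N)-\frac1N\En(\sigma),
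\end{equation}
and \eqref{eq:product} follows. Its left side is nonnegative, so the choice $\sigma=m_N$ shows that $\log K_N\geq0$. Lemma \ref{lem:smear} with $\varphi=0$ shows that $K_N=\EE_{\QQ_{m_N}}e^{-aW_N/2}\leq e^{o(s)}$.
\end{proof}

The last lemma of this section supplies the compactness and the semicontinuity.

\begin{lemma}\label{lem:compact}
Let $c\in\R$. Let $\nu_N\in\X$ and $\rho_N\in\Y$ be defined along a sequence $N\to\infty$, and suppose that
\begin{equation}
\limsup_N\ell_N^{\varphi,\psi}(\nu_N+\rho_N)\leq c\qquad\text{for all }\varphi,\psi .
\end{equation}
Then a subsequence of $\nu_N$ converges to some $\nu\in\X$ with $I(\nu)\leq c$. Furthermore, $\{I\leq c\}$ is compact.
\end{lemma}

\begin{proof}
For $\varphi\geq0$ and $\sigma\geq0$ we have $\ell_N^{\varphi,\varphi}(\sigma)\geq\int\varphi\,d\sigma-C_\varphi$. So $\nu_N+\rho_N$ has bounded mass on each compact set. Along a subsequence, $\nu_N\to\nu$ in $\X$ and $\rho_N\to\rho\in\Y$ vaguely. By Lemma \ref{lem:flat},
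\begin{equation}
\ell^{\varphi,\psi}(\nu+\rho)=\lim_N\ell_N^{\varphi,\psi}(\nu_N+\rho_N)\leq c .
\end{equation}
Taking the supremum over $\varphi,\psi$ gives $I(\nu)\leq J(\nu+\rho)\leq c$. For the last assertion, let $I(\nu_k)\leq c$, choose $\rho_k$ with $J(\nu_k+\rho_k)\leq c+1/k$, and repeat the argument with $\ell$ in place of $\ell_N$.
\end{proof}

\section{Proof of upper bound}

The upper bound rests on one exponential moment. In this section $\EE$ denotes expectation under $\PP$.

\begin{lemma}\label{lem:moment}
For all $\varphi,\psi\in C_c^\infty(\R^d)$, we have $\EE\exp\big(s\,\ell_N^{\varphi,\psi}(\xi_N)\big)\leq e^{o(s)}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:split} and $K_N\geq1$. By Lemma \ref{lem:smear}, the weight $e^{-aW_N/2}$ absorbs the terms containing $\varphi$, up to a factor $e^{o(s)}$. With $b=\int(e^\psi-1)\,dm_N$, what remains is
\[
e^{-nb}\,\EE_{\QQ_{m_N}}\prod_{i=1}^Ne^{\psi(Lx_i)}=e^{-nb}\left(1+\frac{nb}N\right)^N\leq1 .\qedhere
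\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
First let $F\subset\X$ be closed and convex, with $I>c$ on $F$, and let $A_N=\{\lemp\in F\}$. We claim that $\PP(A_N)\leq e^{-sc}$ for all large $N$. Suppose that this fails along a subsequence, and consider there the conditional means
\begin{equation}
\nu_N=\EE[\lemp\mid A_N],\qquad\rho_N=\EE[\xi_N-\lemp\mid A_N]\in\Y .
\end{equation}
Since $F$ is closed and convex, $\nu_N\in F$. Since $\ell_N^{\varphi,\psi}$ is affine, Jensen's inequality and Lemma \ref{lem:moment} give
\begin{equation}
\exp\big(s\,\ell_N^{\varphi,\psi}(\nu_N+\rho_N)\big)\leq\frac{\EE\exp\big(s\,\ell_N^{\varphi,\psi}(\xi_N)\big)}{\PP(A_N)}\leq e^{sc+o(s)} .
\end{equation}
Lemma \ref{lem:compact} now produces $\nu\in F$ with $I(\nu)\leq c$. This contradiction proves the claim.

Now let $F$ be any closed set and let $c<\inf_FI$. The compact set $\{I\leq c\}$ lies in $\{|\nu|<M\}$ for some $M$. Cover the compact set $F\cap\{|\nu|\leq M\}$ by finitely many closed balls that miss $\{I\leq c\}$. These balls and the set $\{|\nu|\geq M\}$ cover $F$, and the claim applies to each of them. Hence $\PP(\lemp\in F)\leq Ce^{-sc}$, which proves \eqref{eq:UB}.
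\end{proof}

\section{Proof of lower bound}

Call $\rho\in\Y$ \emph{tame} if it has a bounded density that equals $\alpha$ outside a bounded set. The first lemma reduces the lower bound to such densities. Its proof, a cutoff followed by an average over a grid, is in Appendix B.

\begin{lemma}\label{lem:approx}
Let $\nu\in\X$ and $c>I(\nu)$, and let $G$ be a neighborhood of $\nu$. There are a tame $\rho$ and a bounded density $\nu'\in G$ such that $J(\nu+\rho)<c$ and $J(\nu'+\rho)<c$.
\end{lemma}

The second lemma restores the total mass. Because $d\geq3$, spreading the correction over the whole gas costs nothing in the limit.

\begin{lemma}\label{lem:mass}
Let $\nu\in\X\cap L^\infty$ and let $\rho$ be tame. There are bounded densities $\rho_N\in\Y$ with $|\nu|+|\rho_N|=L^d$ and $J_N(\nu+\rho_N)\to J(\nu+\rho)$.
\end{lemma}

\begin{proof}
Let $\sigma=\nu+\rho$, and let $D\supset\ccube$ be a ball outside which $\sigma=\alpha$. Set
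\begin{equation}
\rho_N=\rho\one_D+\kappa_Nm_N\one_{D^c},\qquad
\kappa_N=\frac{L^d-\sigma(D)}{L^d-m_N(D)}=1+O(L^{-d}).
\end{equation}
Then $\nu+\rho_N$ has mass $L^d$, and
\begin{equation}
\nu+\rho_N-m_N=(\sigma-m_N)\one_D+(\kappa_N-1)m_N\one_{D^c}.
\end{equation}
The first term is supported in $\overline D$ and tends to $\sigma-\alpha$ uniformly, hence in the norm $\sqrt{\En}$. The second has energy at most $(\kappa_N-1)^2L^{d+2}\En(\mu_\beta)=O(L^{2-d})$. So $\En(\nu+\rho_N-m_N)\to\En(\sigma-\alpha)$. In $\Nn[\nu+\rho_N|m_N]$, the integral over $D$ tends to $\Nn[\sigma|\alpha]$, and the integral over $D^c$ is at most $(\kappa_N\log\kappa_N-\kappa_N+1)L^d=O(L^{-d})$. Both limits are finite, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
Let $G\subset\X$ be open, let $c>\inf_GI$, and let $A_N=\{\lemp\in G\}$. By Lemma \ref{lem:approx}, there are a bounded density $\nu\in G$ and a tame $\rho$ with $J(\nu+\rho)<c$. Take $\rho_N$ from Lemma \ref{lem:mass} and let $\QQ=\QQ_{\nu+\rho_N}$.

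For $f\in C(\ccube)$, the variable $\int f\,d\,\lemp$ has mean $\int f\,d\nu$ and variance at most $\frac1n\int f^2\,d\nu$ under $\QQ$. Hence $\QQ(A_N)\to1$. Jensen's inequality on $A_N$ and on its complement, followed by Lemma \ref{lem:product}, gives
\begin{equation}
-\QQ(A_N)\log\PP(A_N)-\log2\leq\ent[\QQ|\PP]\leq sc+o(s).
\end{equation}
Dividing by $s$ proves \eqref{eq:LB}.

Thus $\lemp$ satisfies an LDP at speed $s$ with rate function $I$, and it remains to read off $I$. If $\gamma<\gamma^*$, then $I=\frac12\Phi^\alpha_{\cube}$, because by Lemma \ref{lem:approx} the infimum defining $I$ may be restricted to tame $\rho$. (For such $\rho$ the energy is the ordinary double integral.) If $\gamma>\gamma^*$, the best choice is $\rho=\alpha\one_{\R^d\setminus\cube}$, so $I=\Nn[\,\cdot\,|\alpha\one_{\cube}]$. If $\gamma=\gamma^*$, then $I=\mathcal T$ by definition.
\end{proof}

\section{Proof of the remaining statements for \texorpdfstring{$\gamma=\gamma^*$}{the critical regime}}

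Let $\gamma=\gamma^*$, so that $a=n=s$, and let $\nu\in\X\cap L^\infty$. Any tame $\rho$ shows that $\mathcal T(\nu)<\infty$. Since $\ent$ and $\Nn$ agree on measures of equal mass,
\begin{equation}
\mathcal T^N_\lambda(\nu)=\inf_{\rho\in\Y,\ |\nu|+|\rho|=L^d}J_N(\nu+\rho)+\int\log\frac{m_N}\alpha\,d\nu .
\end{equation}
The last integral tends to $0$ by Lemma \ref{lem:flat}. Lemmas \ref{lem:approx} and \ref{lem:mass} therefore give $\limsup_N\mathcal T^N_\lambda(\nu)\leq\mathcal T(\nu)$. Conversely, pass to a subsequence along which $\mathcal T^N_\lambda(\nu)$ tends to its lower limit $c$, and let $\rho_N$ attain the infimum to within $1/N$. Since $\ell_N^{\varphi,\psi}\leq J_N$, Lemma \ref{lem:compact} with $\nu_N=\nu$ gives $\mathcal T(\nu)\leq c$. Hence $\mathcal T^N_\lambda(\nu)\to\mathcal T(\nu)$.

By the LDP, every limit point of $\frac1s\log\PP(\lemp\in B(\nu,\epsilon))$ lies between $-\mathcal T(\nu)$ and $-\inf_{B(\nu,\epsilon)}\mathcal T$. As $\epsilon\to0$, the second number tends to the first, because $\mathcal T$ is lower semicontinuous. This proves \eqref{eq:critical} and completes the proof of Theorem \ref{thm:main}. \qed

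\section{Appendix A}

This appendix proves Lemma \ref{lem:flat} by the maximum principle. Step 2 follows an argument in \cite[Section 3]{ASthermal}.

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Adding a constant, we may assume that $V\geq0$. Let $\theta=N\beta$, which tends to $\infty$, and let
\begin{equation}
u=\theta^{-1}\log\mu_\beta=c_\beta-V-g*\mu_\beta .
\end{equation}
Since $\mu_\beta$ is bounded and integrable, $g*\mu_\beta$ is $C^1$. So $\mu_\beta$ is $C^1$, and then $u$ is $C^2$, with $\Delta u=c_d\mu_\beta-\Delta V$.

\medskip\noindent\textbf{\textit{Step 1}}: Convergence in energy.
Testing $\En_\beta$ on mollifications of $\mu_V$ gives $\En_\beta(\mu_\beta)\leq\mathcal I_V(\mu_V)+o(1)$. Jensen's inequality gives $\int\mu\log\mu\geq-\int V\,d\mu-\log\int e^{-V}$, so $\En_\beta(\mu_\beta)\geq(1-\theta^{-1})\mathcal I_V(\mu_\beta)-C/\theta$. As $\mu_V$ minimizes $\mathcal I_V$, both $\En_\beta(\mu_\beta)$ and $\mathcal I_V(\mu_\beta)$ tend to $\mathcal I_V(\mu_V)$. By \eqref{eq:ELV},
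\begin{equation}
\tfrac12\En(\mu_\beta-\mu_V)\leq\mathcal I_V(\mu_\beta)-\mathcal I_V(\mu_V)\to0 .
\end{equation}
In particular $\En(\mu_\beta)\to\En(\mu_V)$. Integrating \eqref{eq:ELbeta} against $\mu_\beta$, we get $c_\beta=\En_\beta(\mu_\beta)+\frac12\En(\mu_\beta)\to c_V$.

\medskip\noindent\textbf{\textit{Step 2}}: Uniform bound.
Since $u\leq c_\beta-V$, the functions $u$ and $\mu_\beta$ attain their maximum at some point $x$. There $\Delta u\leq0$, that is, $c_d\mu_\beta(x)\leq\Delta V(x)$. If $\mu_\beta(x)>1$, then $V(x)\leq c_\beta\leq C$, so $x$ lies in a fixed compact set. In either case $\mu_\beta\leq C$. By Step 1, also $\mu_V\leq C$.

\medskip\noindent\textbf{\textit{Step 3}}: Local convergence.
By \eqref{eq:newton} and the Cauchy--Schwarz inequality for $\G$, for every $r>0$,
\begin{equation}
|g*(\mu_\beta-\mu_V)|\leq Cr^2+\big(r^{2-d}\En(\mu_\beta-\mu_V)\big)^{1/2}.
\end{equation}
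So $g*\mu_\beta\to g*\mu_V$ uniformly. Fix a closed ball $D\subset\Sigma$ centered at $0$. By \eqref{eq:ELV} and continuity, $u=c_\beta-c_V-g*(\mu_\beta-\mu_V)$ on $D$, so $u\to0$ uniformly on $D$.

Let $z_N\to0$ and $\epsilon>0$, and let $y_N$ maximize $u(y)-\epsilon|y-z_N|^2$ over $D$. Then $\epsilon|y_N-z_N|^2\leq2\sup_D|u|$, so $y_N\to0$, and $y_N$ is eventually an interior point. We have $u(z_N)\leq u(y_N)$ and $\Delta u(y_N)\leq2d\epsilon$, which means that
\begin{equation}
c_d\mu_\beta(z_N)\leq c_d\mu_\beta(y_N)\leq\Delta V(y_N)+2d\epsilon .
\end{equation}
Hence $\limsup\mu_\beta(z_N)\leq\alpha$. Minimizing $u(y)+\epsilon|y-z_N|^2$ instead gives $\liminf\mu_\beta(z_N)\geq\alpha$. As $z_N\to0$ was arbitrary, $m_N\to\alpha$ locally uniformly.
\end{proof}

\section{Appendix B}

This appendix proves Lemma \ref{lem:approx}, which concerns only the limiting functional $J$.

\begin{proof}[Proof of Lemma \ref{lem:approx}]
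Choose $\rho\in\Y$ with $J(\nu+\rho)<c$. We modify the pair $(\nu,\rho)$ twice. The statements about energy are made only when $p=1$, and those about entropy only when $q=1$, so the quantities concerned are finite.

\medskip\noindent\textbf{\textit{Step 1}}: Cutoff.
Take $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1$ and $\chi=1$ on the unit ball, and let $\chi_T=\chi(\cdot/T)$ for large $T$. Replacing $\rho$ by $\chi_T\rho+(1-\chi_T)\alpha$ changes $\eta=\nu+\rho-\alpha$ into $\chi_T\eta$. The entropy does not increase, since the density moves towards $\alpha$.

For the energy, the Riesz representation theorem gives a vector field $v\in L^2$ with $\int\varphi\,d\eta=\int v\cdot\nabla\varphi$ for all $\varphi\in C_c^\infty(\R^d)$. The norm $\|\nabla\chi_T\|_{L^d}$ does not depend on $T$, so the H\"older and Sobolev inequalities give
\begin{equation}
\begin{split}
\left|\int(1-\chi_T)\varphi\,d\eta\right|
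&\leq\|v\|_{L^2(|x|\geq T)}\left(\|\nabla\varphi\|_{L^2}+\|\nabla\chi_T\|_{L^d}\|\varphi\|_{L^{2d/(d-2)}}\right)\\
&\leq C\|v\|_{L^2(|x|\geq T)}\|\nabla\varphi\|_{L^2}.
\end{split}
\end{equation}
Thus $\En(\eta-\chi_T\eta)\to0$ as $T\to\infty$. We may therefore assume that $\rho=\rho^0+\alpha\one_{D^c}$, where $D=\square_{MR}$ for an odd integer $M\geq3$, and $\rho^0$ is a finite positive measure on $D\setminus\cube$.

\medskip\noindent\textbf{\textit{Step 2}}: Averaging.
Tile $\overline D$ by closed cubes of side $R/k$. Then $\ccube$ is a union of tiles, which we call inner; the other tiles are outer. For $\mu=\nu$, let $U_x$ be the uniform probability measure on the first inner tile (in a fixed order) that contains $x$. For $\mu=\rho^0$, use outer tiles instead. In both cases $\mu_k=\int U_x\,d\mu(x)$ is a bounded density, and $\mu_k\to\mu$ weakly as $k\to\infty$. By Jensen's inequality, replacing $\mu$ by $\mu_k$ does not increase the entropy on any tile.

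For the energy, the positive measure $\nu+\rho^0=(\nu+\rho-\alpha)+\alpha\one_D$ has finite energy. Since $g>0$, so does $\mu$, and in particular $\mu$ has no atoms. The measure $U_x$ is at most a dimensional constant times the uniform probability measure on a ball centered at $x$. Newton's theorem then gives $g*U_x\leq Cg(\cdot-x)$. Hence the integrand in
\begin{equation}
\En(\mu_k-\mu)=\iint_{x\neq y}\G(U_x-\delta_x,U_y-\delta_y)\,d\mu(x)\,d\mu(y)
\end{equation}
is at most $Cg(x-y)$ in absolute value, and it tends to $0$ pointwise. By dominated convergence, $\En(\mu_k-\mu)\to0$.

The measures $\rho_k=\rho^0_k+\alpha\one_{D^c}$ are tame. We have shown that $\nu_k\to\nu$, and that the upper limits of $J(\nu+\rho_k)$ and $J(\nu_k+\rho_k)$ are both at most $J(\nu+\rho)<c$. So $\rho_k$ and $\nu'=\nu_k$ have the required properties for large $k$.
\end{proof}

\end{document}
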